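\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}

\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\ex}{\mathbf}
\newcommand{\et}[2]{\mathbf T^{#1}_{#2}}
\newcommand{\cP}{\mathcal P}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Families with universal tropical structure]{A short construction of
families of exploded curves with universal tropical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker proved that every stable curve $f$ in an exploded manifold lies in a
family with universal tropical structure, on which a finite group acts so as to
permute the maps of $f$ into the family freely and transitively. We give a
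shorter proof in the same generality. The group is a stabilizer inside a group
that already acts on the family of domains, openness of universality follows
from convexity, and a single extension lemma produces the invariant map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nodal curve in a smooth manifold has one smoothing parameter for each node.
For a curve in an exploded manifold~\cite{iec}, the smoothing parameters
interact with the position of the curve in the tropical part of the target. A
family has universal tropical structure if its tropical parameters are exactly
those that this interaction allows. Parker constructed such families
in~\cite{uts}. They underlie his local description of the moduli stack of
curves~\cite{evc}, and hence his Gromov--Witten invariants~\cite{vfc}.

\smallskip
This paper gives a shorter proof of the main existence theorem,
\cite[Theorem~4.8]{uts}, which is Theorem~\ref{main} below. We first construct
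the universal extension of the tropical structure of a curve
(Theorem~\ref{classify}), and then realize it by a family. We also recover the
fact that any other family containing the curve is locally a bounded
modification of one factoring through it (Lemma~\ref{compare}). No result
of~\cite{uts} is assumed. The facts about exploded manifolds that we use are
listed in Section~\ref{local}.

The proof in~\cite{uts} builds a family, builds comparison maps between
families, obtains the group from these maps over one stratum, extends its action
using the equivariant charts of~\cite{cem}, and finally corrects the family by
averaging. We change the order. Over the central stratum of the base, a map is
determined by its tropical part and its restriction to one curve, so the
required map is known there in advance. We define the group as the stabilizer of
this map among the evident symmetries of a plumbing family. It then acts on the
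whole family of domains by definition, and the map is extended only once,
invariantly. Comparison maps and equivariant charts are not needed, and one
patching argument replaces three.

The tropical arguments are also shorter. A canonical coordinate on each edge
replaces the auxiliary functor and the diagram chases
of~\cite[Theorem~3.1]{uts}. The induction on codimension
in~\cite[Lemma~4.4]{uts} is replaced by the observation that an affine map of
polytopes which sends an interior point into a face has its whole image in that
face.

\smallskip
The statements, and the use of plumbing, cutoff functions and averaging, are due
to Parker~\cite{uts}; a general scheme for patching and averaging appears
in~\cite[Proposition~2.3]{vfc}. Our polytope of tropical deformations is the one
described in~\cite[Remark~3.3]{uts}. It corresponds to the dual of the basic
monoid of Gross and Siebert~\cite{GS}, or the minimal monoid of Chen and
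Abramovich--Chen~\cite{Chen,AC}; see~\cite{elc} for the dictionary. The proof of
Theorem~\ref{classify} follows the stalkwise description
in~\cite[Section~1]{GS}. The logarithmic counterparts of Lemma~\ref{open} are
\cite[Proposition~1.22]{GS} and \cite[Proposition~3.5.2]{Chen}, and our proof is
a version of the familiar fact that contracting a tropical type selects a face
of its moduli cone. Plumbing is classical (see for example~\cite{Wolpert}), as
is Cartan's linearization of a finite group at a fixed point.

\section{Notation and definitions}

We use the definitions of~\cite{iec} and the notation of~\cite{uts}. Maps and
functions are of class $C^{\infty,\underline 1}$. The smooth part of $\ex X$ is
$\totl{\ex X}$, and $\ex X$ has the topology pulled back from $\totl{\ex X}$.
Tropical parts are underlined. Polytopes are integral-affine; they need not be
closed and may contain lines. The interior of $P$ in its affine span is
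$P^\circ$.

A \emph{monomial} on $\et mP$ is a function $c\,\mathfrak t^a\tilde z^n$. A map
from $\et mP$ to $\mathbb R^n\times\et kQ$ is \emph{monomial} if its real
coordinates are constant and its exploded coordinates are monomials. It is
determined by its tropical part and its value at one point, and any compatible
choice of these occurs.

Fix a family of targets $\pi:\hat{\ex B}\to\ex G$, and a curve
$f:\ex C\to\hat{\ex B}$ in the fibre over $o\in\ex G$. As in~\cite{uts}, the
domain $\ex T$ is excluded; if $\ex C$ is disconnected, this applies to each
component. Then $\Sigma:=\totl{\ex C}$ is a compact nodal Riemann surface with
marked points. Let $E$ be its set of nodes, and let $\Sigma^\circ$ be the
complement of the nodes and marked points. Label the two branches at each node
by $-$ and $+$. The curve $f$ is \emph{stable} if $f$ and $\totl f$ have finite
automorphism groups.

A family of curves $\hat f$ has domain $\ex C(\hat f)\to\ex F(\hat f)$ and covers
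a map $\ex F(\hat f)\to\ex G$. A \emph{map $f\to\hat f$} is a holomorphic
isomorphism $\iota$ of $\ex C$ onto a fibre of $\ex C(\hat f)$ such that
$\hat f\circ\iota=f$.

\subsection{Tropical structure}\label{local}

A chart on $\ex X$, modelled on an open subset of $\mathbb R^n\times\et kQ$, is
\emph{centred} at $x\in\totl{\ex X}$ if $x$ lies in the stratum over $Q^\circ$.
We then write $\cP(x)=Q$. The category $\ex X_T$ has the points of
$\totl{\ex X}$ as objects. Its morphisms are homotopy classes of paths which, at
all later times, stay in the closure of any stratum they meet. \emph{Transport}
along such a path identifies the polytope at its start with a face of the
polytope at its end, and makes $\cP$ a functor. Within one chart, all the
polytopes are faces of $Q$ and transport is inclusion. A map $h$ induces a
functor $h_T$ and a natural transformation $\cP h:\cP(x)\to\cP(h(x))$, its
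tropical part at $x$. See~\cite[Section~4]{iec}.

We use the following standard facts.
\begin{enumerate}
\item[(A)] In a chart centred at $x$, each exploded function is, near $x$, a
monomial times $e^\varphi$ with $\varphi$ complex valued. The fibre $\ex X_x$ of
$\ex X\to\totl{\ex X}$ is $\et k{Q^\circ}$, and every map is monomial on
it~\cite[Section~3]{iec}. Hence \emph{$h|_{\ex X_x}$ is determined by $\cP h$ at
$x$ and by the value of $h$ at one point of $\ex X_x$.} Cutoff functions
exist~\cite[Section~10]{dre}.

\item[(B)] A family $\ex Y\to\ex S$ is proper on smooth parts, and its pullbacks
are families. It is surjective on tangent vectors and on integral vectors, so
coordinates on $\ex S$ pull back to part of a coordinate system centred at any
given point of $\ex Y$; see~\cite[Section~10]{iec}. We call the resulting charts
\emph{adapted}.

\item[(C)] The domain $\ex C$ is locally holomorphically isomorphic to an open
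subset of $\mathbb C$, $\et1{[0,\infty)}$ or $\et1{[0,l]}$. Forgetting complex
structures, a family of such domains is locally either a product or a pullback
of the node model $(\tilde z^-,\tilde z^+)\mapsto\tilde z^-\tilde z^+$;
see~\cite[Section~8]{iec} and~\cite[Section~1.3]{reg}.
\end{enumerate}

\subsection{Extensions of the tropical structure of a curve}

The polytope of $\ex C$ is a point over $\Sigma^\circ$, is $[0,\infty)$ at a
marked point $y$, and is $[0,l_e]$ at a node $e$. Here $l_e>0$, and $0$ is the
end belonging to the branch $-$. The derivatives of $\cP f$ on these intervals
are integral vectors $u_y$ and $u_e$, the \emph{slopes} of $f$. They are
annihilated by the linear part of $\cP\pi$. The next definition restates those
of~\cite[Section~2.2]{uts}.

\begin{defn}\label{ext}
An \emph{extended tropical structure} consists of
\begin{itemize}
\item a base polytope $R$ with an integral-affine map $c:R\to\cP(o)$;
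\item a functor $\cP'$ from $\ex C_T$ to polytopes, sending each morphism to an
isomorphism onto a face;
\item natural transformations $\cP'(x)\to R$ and $\cP'f:\cP'(x)\to\cP(f(x))$
that induce the same map to $\cP(o)$.
\end{itemize}
Over a point of $\Sigma^\circ$, a marked point, and a node $e$ respectively,
$\cP'(x)$ must be isomorphic over $R$ to
\begin{equation}\label{models}
R,\qquad \{(r,t):t\geq0\},\qquad \{(r,t):0\leq t\leq\ell_e(r)\},
\end{equation}
where $\ell_e:R\to[0,\infty)$ is integral-affine. A \emph{map} of such
structures is a map of base polytopes together with an identification of the
first structure with the pullback of the second.

The tropical structure $\cP_f$ of $f$ is an example whose base is a point. An
\emph{extension} is an extended tropical structure with a map from $\cP_f$,
which in particular selects a base point $r_0\in R$. Maps of extensions must
commute with the maps from $\cP_f$. An extension is \emph{universal} if it
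receives exactly one map from every extension.
\end{defn}

A map $f\to\hat f$ onto the fibre over $s$ gives an extension, by restricting
the tropical structure of $\hat f$ to $\Sigma$. Its base is $\cP(s)$ and its
base point is $\totb s$.

\section{The universal extension of tropical structure}

A \emph{tropical deformation} of $f$ consists of \emph{positions}
$a_x\in\cP(f(x))$ for $x\in\Sigma^\circ$ and \emph{lengths} $\ell_e\geq0$ for
$e\in E$, subject to two conditions.
\begin{enumerate}
\item[(T1)] The positions are preserved by transport along paths in
$\Sigma^\circ$, and $c:=\cP\pi(a_x)\in\cP(o)$ is independent of $x$.
\end{enumerate}
Transport along a branch then gives a well defined point $a_y\in\cP(f(y))$ for
each marked point $y$, and points $a_e^-,a_e^+\in\cP(f(e))$ for each node $e$.
\begin{enumerate}
\item[(T2)] For each node, $a_e^+-a_e^-=\ell_eu_e$.
\end{enumerate}

Let $P(f)$ be the set of tropical deformations. The positions $\totb{f(x)}$ and
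lengths $l_e$ define a point $p_f\in P(f)$. Choosing a point $x_v$ in each
component of $\Sigma^\circ$ gives an embedding
\begin{equation}\label{embed}
P(f)\subset\prod_v\cP(f(x_v))\times[0,\infty)^E
\end{equation}
whose image is cut out by integral-affine equations. The point $p_f$ is interior
to the right-hand side. So $P(f)$ is a polytope that spans the solution space of
these equations, and
\[p_f\in P(f)^\circ .\]
Its lattice consists of all integer vectors tangent to that space, and so is a
direct summand of the ambient lattice. Therefore \emph{every integral-affine
function on $P(f)$ is a constant plus an integer combination of the coordinates
in~\eqref{embed}.} We regard $a_x$, $\ell_e$ and $c$ as maps on $P(f)$.

\begin{thm}\label{classify}
Up to isomorphism over $R$, extensions with base $R$ and base point $r_0$
correspond to integral-affine maps $\kappa:R\to P(f)$ with $\kappa(r_0)=p_f$.
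The extension $\cP_u$ corresponding to the identity of $P(f)$ is universal. An
extension is universal if and only if its \emph{classifying map} $\kappa$ is an
isomorphism.
\end{thm}

\begin{proof}
Let $\cP'$ be an extension, and write its polytopes as in~\eqref{models}.

\step{Step 1: the coordinate $t$.}
Transport commutes with projection to $R$. It is therefore the identity along
paths in $\Sigma^\circ$. Along a path from $\Sigma^\circ$ to a node or marked
point, it is a section whose image is a face. At a marked point the only such
face is $t=0$. At a node, $\ell_e(r_0)=l_e>0$, and the only such faces are $t=0$
and $t=\ell_e$. Which of them occurs can be read off over $r_0$. After replacing
$t$ by $\ell_e-t$ if necessary, the branch $-$ gives $t=0$ and the branch $+$
gives $t=\ell_e$.

Now $t$ is intrinsic: in each fibre it is the integral-affine distance from a
specified end. So $\ell_e$ is intrinsic too, and a map of extensions over
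$\phi:R\to R'$ can only be $(r,t)\mapsto(\phi(r),t)$.

\step{Step 2: the map to the target.}
The map $\cP'f$ is affine, and its $t$-derivative can be computed over $r_0$. In
the three cases of~\eqref{models} it therefore has the form
\begin{equation}\label{normal}
a_x(r),\qquad a_y(r)+tu_y,\qquad a_e^-(r)+tu_e .
\end{equation}
Naturality of $\cP'f$ and compatibility with $\cP\pi$ say exactly that, for
every $r$, the positions $a_x(r)$ and lengths $\ell_e(r)$ satisfy (T1) and (T2),
with $a_y$, $a_e^-$ and $c$ as defined there. This defines $\kappa$, and
$\kappa(r_0)=p_f$.

Conversely, given $\kappa$, formulas~\eqref{models} and~\eqref{normal} define an
extension, provided the maps~\eqref{normal} land in the target polytopes. At a
node this follows from (T2) and convexity. At a marked point, $\cP(f(y))$
contains a ray in the direction $u_y$, so each of its defining inequalities is
preserved by adding $tu_y$ with $t\geq0$.

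\step{Step 3: the universal property.}
By Steps 1 and 2, a map of extensions over $\phi$ exists precisely when $\phi$
preserves base points and $\kappa=\kappa'\circ\phi$, and it is then unique. The
remaining assertions follow.
\end{proof}

\section{Families with universal tropical structure}

\begin{defn}
A family has \emph{universal tropical structure at} one of its curves if the
extension it induces there is universal. It has \emph{universal tropical
structure} if this holds at all of its curves.
\end{defn}

We begin with the extension lemma. Let $\hat{\ex C}\to\ex F$ be a family of
domains with fibre $\ex C$ over $s_0$, and let $\ex Z\subset\hat{\ex C}$ be the
inverse image of $\Sigma\subset\totl{\hat{\ex C}}$. By properness, every
neighbourhood of $\ex Z$ contains all the fibres over some neighbourhood of
$s_0$. Suppose we are given
\begin{itemize}
\item a family $\ex Y\to\ex S$ and a map $b:\ex F\to\ex S$;
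\item a map $h$ from $\ex C$ to the fibre of $\ex Y$ over $b(s_0)$;
\item a natural transformation $\eta_x:\cP_{\hat{\ex C}}(x)\to\cP(h(x))$, for
$x\in\Sigma$, which extends $\cP h$ and covers $\cP b$.
\end{itemize}
There is a unique map of sets $h_{\ex Z}:\ex Z\to\ex Y$ which extends $h$ and is
monomial with tropical part $\eta_x$ on each $\hat{\ex C}_x$. It covers $b$.
By (A), a map defined near $\ex Z$ restricts to $h_{\ex Z}$ if and only if it
extends $h$ and has tropical part $\eta$ along $\Sigma$.

\begin{lemma}\label{extend}
Let a finite group $G$, possibly trivial, act on $\hat{\ex C}\to\ex F$
preserving $\ex Z$, and suppose that $b$ and $h_{\ex Z}$ are $G$-invariant. Then
$h_{\ex Z}$ extends to a $G$-invariant map covering $b$ on a neighbourhood of
$\ex Z$.
\end{lemma}

\begin{proof}
Call a map from an open subset of $\hat{\ex C}$ to $\ex Y$ a \emph{solution} if
it covers $b$ and agrees with $h_{\ex Z}$ wherever both are defined.

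\step{Local solutions.}
Let $x\in\Sigma$, and use the models (C). A real or complex function $\varphi$
on $\ex C$ extends to $\hat{\ex C}$ near $x$. In the product case, pull it back.
At a node, with $z^\pm=\totl{\tilde z^\pm}$, use
\[\varphi(z^-,0)+\varphi(0,z^+)-\varphi(0,0).\]
An exploded function on $\ex C$ also extends near $x$, with any prescribed
integral-affine extension of its tropical part. Indeed, choose a monomial $\mu$
with the prescribed tropical part, write the function as $e^\varphi\mu|_{\ex C}$,
and extend $\varphi$.

Take an adapted chart $V$ centred at $h(x)$. Extend the fibre coordinates of $h$
in this way, with the tropical parts prescribed by $\eta_x$, and take the base
coordinates from $b$. Near $x$ this gives a map to $V$ which covers $b$, extends
$h$, and has tropical part $\eta_x$ at $x$. By naturality its tropical part is
$\eta$ at nearby points of $\Sigma$ as well, so it is a solution.

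\step{Local invariant solutions.}
Let $H_1,\dots,H_n$ be solutions with values in $V$, and let $\rho_i$ be real
functions with sum $1$. For each exploded coordinate $\tilde w$ on $V$, the
ratios $\tilde w(H_i)/\tilde w(H_1)$ equal $1$ on $\ex Z$. By (A), near $\ex Z$
they are $\mathbb C^*$-valued and close to $1$. Define $\sum\rho_iH_i$ near
$\ex Z$ by combining the real coordinates linearly and taking as exploded
coordinates
\[\tilde w(H_1)\exp\sum_i\rho_i\log\frac{\tilde w(H_i)}{\tilde w(H_1)} .\]
Close to $\ex Z$ this lies in $V$ and is independent of the order of the terms.
It is a solution, because the $H_i$ agree on $\ex Z$ and have the same base
coordinates.

If $H$ is a solution near $x$, so is $H\circ g$ for each $g$ in the stabilizer
of $x$. Average these maps, and use $G$ to carry the result to disjoint
neighbourhoods of the other points of $Gx$. This gives an invariant solution
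near $Gx$ with values in the single chart $V$. Hence $\Sigma$ is a finite union
of compact invariant sets, near each of which there is an invariant solution
with values in one adapted chart.

\step{Patching.}
Let $H$ and $H'$ be invariant solutions on neighbourhoods $U$ and $U'$ of
compact invariant sets $A,A'\subset\Sigma$, with $H'(U')$ in one adapted chart.
Choose an invariant cutoff function $\rho$ with compact support in $U'$ and
equal to $1$ near $A'$. Use $H$ on $U\setminus\operatorname{supp}\rho$, use $H'$
on the interior of $\{\rho=1\}$, and use $(1-\rho)H+\rho H'$ on an invariant
neighbourhood of $\ex Z\cap U\cap U'$. These agree on overlaps and give an
invariant solution near $A\cup A'$. Induction over the finite cover completes
the proof.
\end{proof}

Next we construct a family of domains. Let $\Gamma$ be a finite group of
holomorphic automorphisms of $\Sigma$ preserving the set of marked points.
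Choose a holomorphic coordinate vanishing at the centre of each branch, at nodes
and at marked points, so that $\Gamma$ permutes these coordinates up to
multiplication by roots of unity. To do so, take a coordinate $w$ on one branch
in each orbit, replace it by $\sum_\gamma\gamma'(0)^{-1}\,w\circ\gamma$, summed
over the stabilizer of the branch, and translate by $\Gamma$. Rescale by a large
constant, so that the closed unit discs about different nodes and marked points
are disjoint, and $f$ sends the two closed unit discs at $e$ into a chart $V_e$
centred at $f(e)$.

These coordinates $z_y$ and $z_e^\pm$ are the smooth parts of holomorphic
exploded coordinates $\tilde z_y$ and $\tilde z_e^\pm$, with
$\tilde z_e^-\tilde z_e^+$ equal to a constant $d_e^0$. Indeed, (C) provides
coordinates $\tilde w^\pm$ with constant product. If $z^\pm=w^\pm k^\pm(w^\pm)$,
take
\[\tilde z^\pm=\tilde w^\pm\,k^\pm(w^\pm)\,k^\mp(0)/k^\mp(w^\mp).\]
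At a marked point, take $\tilde z=\tilde w\,k(w)$.

Let $\ex K\subset\ex C$ be the complement of the sets
$\{\abs{z_e^-}\leq\frac12,\ \abs{z_e^+}\leq\frac12\}$, and put
\begin{align*}
\ex D&=\{d\in(\et1{[0,\infty)})^E:\abs{\totl{d_e}}<\tfrac14
\text{ for all }e\},\\
\ex N_e&=\{(d,\tilde z^-,\tilde z^+)\in\ex D\times(\et1{[0,\infty)})^2:
\tilde z^-\tilde z^+=d_e,\ \abs{z^\pm}<1\}.
\end{align*}
Glue each \emph{neck} $\ex N_e$ to $\ex D\times\ex K$ by identifying $z^\pm$ with
$z_e^\pm$ on the two disjoint \emph{collars} $\frac12<\abs{z^\pm}<1$. The result
is a family $\ex C_{\ex D}\to\ex D$ whose fibre over $d^0$ is $\ex C$. Every
fibre $\ex C_d$ with $\totl d=0$ has smooth part $\Sigma$.

The group $\Gamma$ acts on this family by fibrewise holomorphic maps. It acts on
the exploded coordinates by the same permutations and roots of unity as on their
smooth parts. Accordingly it acts on $\ex D$ by monomial maps, with
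$(\gamma d)_{\gamma e}$ a fixed root of unity times $d_e$.

\begin{lemma}\label{rigid}
If $\totl d=0$ and $\iota:\ex C\to\ex C_d$ is an isomorphism with smooth part
$\gamma\in\Gamma$, then $d=\gamma d^0$ and $\iota=\gamma|_{\ex C}$.
\end{lemma}

\begin{proof}
Composing with $\gamma^{-1}$, we may assume $\gamma=1$. Then $\iota$ is the
identity over $\Sigma^\circ$. Let $\tilde z$ be one of the chosen exploded
coordinates. Since $\iota$ preserves branches and is an isometry on tropical
edges, $\iota^*\tilde z/\tilde z$ has zero tropical part. It is therefore a
continuous function on the smooth part. It equals $1$ on the punctured branch
belonging to $\tilde z$, and hence at the node or marked point. So $\iota$
preserves the coordinates on every edge, which gives $d=d^0$ and
$\iota=\mathrm{id}$.
\end{proof}

Now let $P=P(f)$ and $m=\dim P$, and choose $s_0\in\et mP$ with tropical part
$p_f$. This point lies in the stratum $\ex F_0:=\et m{P^\circ}$, whose smooth
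part is a point. Define two monomial maps on $\et mP$:
\begin{itemize}
\item $q$, to $(\et1{[0,\infty)})^E$, with tropical part $(\ell_e)$ and
$q(s_0)=d^0$;
\item $b$, to the model for a chart on $\ex G$ centred at $o$, with tropical
part $c$ and $b(s_0)=o$.
\end{itemize}
Let $\ex F\supset\ex F_0$ be the open set on which $q$ lies in $\ex D$ and $b$
lies in the chart. Set
\[\hat{\ex C}:=q^*\ex C_{\ex D}\longrightarrow\ex F .\]
The fibre over $s_0$ is $\ex C$, and $\ex Z$ is the part of $\hat{\ex C}$ over
$\ex F_0$. The polytopes of $\hat{\ex C}$ along $\Sigma$ are those of $\cP_u$,
with $t$ the tropical part of $\tilde z_y$ or $\tilde z_e^-$. Taking $h=f$ and
$\eta=\cP_uf$ above gives a map $f_{\ex Z}:\ex Z\to\hat{\ex B}$.

\begin{lemma}\label{open}
Let $\hat f$ be any extension of $f_{\ex Z}$ to a neighbourhood of $\ex Z$ that
covers $b$. Over a sufficiently small neighbourhood of $\ex F_0$, the family
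$\hat f$ has universal tropical structure.
\end{lemma}

\begin{proof}
Finitely many smooth monomials $\zeta_i$ embed $\totl{\et mP}$ in
$\mathbb C^N$, with $\totl{\ex F_0}$ at the origin. Restrict the base to
$\{\abs{\zeta_i}<\epsilon\}$. By properness, for small $\epsilon$ the map
$\hat f$ is defined on all fibres and sends the whole neck at $e$ into $V_e$.

Let $f'$ be the curve over a point $s$. Let $P'=\cP(s)$, a face of $P$, and let
$\kappa:P'\to P(f')$ be the classifying map. We construct an inverse to
$\kappa$.

Put $v=p_f-\totb s$, and multiply the $j$th coordinate of $s$ by $\tau^{v_j}$,
for $\tau$ decreasing from $1$ to $0$. This multiplies each nonzero $\zeta_i$ by
a positive power of $\tau$. So it gives a path $\sigma$ in the smooth part of
the base which stays in the stratum of $s$ until it ends at $\totl{\ex F_0}$.

\step{A map $\theta:P(f')\to P$.}
The domain of $f'$ consists of $\ex K$ and the necks. The neck at $e$ has a node
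if $\ell_e(\totb s)>0$. Otherwise it is an annulus, and $\ell_e$ vanishes on
$P'$. Write $K^\circ=\totl{\ex K}\cap\Sigma^\circ$.

Given $(a',\ell')\in P(f')$ and $x\in K^\circ$, define $a_x$ by transporting
$a'_x$ along $\hat f(\sigma\times\{x\})$. For each path $\delta$ in $K^\circ$,
the square $\sigma\times\delta$ shows that $a$ is preserved by transport along
$\delta$. Since $K^\circ\subset\Sigma^\circ$ is a homotopy equivalence, $a$
extends uniquely to $\Sigma^\circ$ with this property. Also $\cP\pi(a_x)$ is the
transport of $\cP\pi(a'_x)$ along $b\circ\sigma$, so (T1) holds. Give $e$ the
length $\ell'_e$ if its neck has a node, and the length $0$ otherwise.

We check (T2) in $V_e$, where every transport is an inclusion of faces of
$\cP(f(e))$. The points $a_e^\pm$ are the values of $a'$ on the two collars. If
the neck is an annulus, $a'$ is constant on it, so $a_e^+=a_e^-$. If it has a
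node, naturality along the path of nodes over $\sigma$ shows that $\cP\hat f$ at
that node is a restriction of $\cP_uf$ at $e$. So $f'$ has slope $u_e$ there,
and (T2) for $f'$ gives (T2) for $f$.

This defines an integral-affine map $\theta:P(f')\to P$. It is injective,
because transport is injective and $K^\circ$ meets every smooth component of the
domain of $f'$.

\step{Convexity.}
Naturality of $\cP\hat f$ along the lifts of $\sigma$ says that
$\theta\circ\kappa$ is the inclusion $P'\subset P$. In particular, $\theta$ sends
the interior point $p_{f'}=\kappa(\totb s)$ of $P(f')$ into $P'$. The face $P'$
is the zero set of a nonnegative affine function on $P$. The pullback of this
function to $P(f')$ is nonnegative and vanishes at an interior point, so it
vanishes identically. Thus $\theta$ is an injection $P(f')\to P'$ with right
inverse $\kappa$. Hence $\kappa$ is an isomorphism, and
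Theorem~\ref{classify} applies.
\end{proof}

With $\Gamma$ and $G$ trivial, Lemmas~\ref{extend} and~\ref{open} already place
$f$ in a family with universal tropical structure, whether or not $f$ is stable.
They also give the following comparison property, which is
\cite[Lemma~4.5]{uts}. It is not needed for Theorem~\ref{main}.

\begin{lemma}\label{compare}
Let $\hat f$ have universal tropical structure at $f$, and let $\hat h$ be any
family containing $f$. After restricting $\hat h$ to a neighbourhood of $f$,
there is a map $\Phi:\ex C(\hat h)\to\ex C(\hat f)$ which covers a map of bases
and is the identity on $\ex C$, such that $\hat f\circ\Phi$ and $\hat h$ are a
bounded distance apart in a metric on $\hat{\ex B}$.
\end{lemma}

\begin{proof}
Let $\eta$ be the unique map from the extension induced by $\hat h$ to the one
induced by $\hat f$. In centred charts, choose a map of bases which sends $f$ to
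$f$ and has the tropical part prescribed by $\eta$. Apply Lemma~\ref{extend} to
the inclusion of $\ex C$ in the family $\ex C(\hat f)\to\ex F(\hat f)$ to obtain
$\Phi$.

The maps $\hat f\circ\Phi$ and $\hat h$ agree on $\ex C$ and have the same
tropical part along $\Sigma$. By (A) they agree over $\Sigma$. So, near each
point of $\Sigma$, their real coordinates have small differences and their
exploded coordinates have ratios close to $1$. Compactness of $\Sigma$ gives the
bound.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $f$ be a stable curve in $\hat{\ex B}$ whose domain is not $\ex T$. Then $f$
lies in a family $\hat f$ with universal tropical structure, which has a group
$G$ of automorphisms with the following properties.
\begin{enumerate}
\item The action of $G$ on the set of maps $f\to\hat f$ is free and transitive.
\item All maps $f\to\hat f$ land over a single stratum $\ex F_0$ of
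$\ex F(\hat f)$, and $\totl{\ex F_0}$ is a point.
\item The action of $G$ on the part of $\totl{\ex C(\hat f)}$ over
$\totl{\ex F_0}$ is effective, and identifies $G$ with a subgroup of the
automorphism group of $\totl f$.
\end{enumerate}
\end{thm}

\begin{proof}
Construct $\hat{\ex C}\to\ex F$ and $f_{\ex Z}$ as above, taking for $\Gamma$ the
finite group of automorphisms of $\totl f$.

\step{The group.}
Consider the group of pairs $g=(\alpha,\gamma)$, where $\alpha$ is a monomial
automorphism of $\et mP$, $\gamma\in\Gamma$, and $q\circ\alpha=\gamma\circ q$.
Such a pair acts on the pullback $q^*\ex C_{\ex D}$. It preserves $\ex Z$ and
induces $\gamma$ on $\totl{\ex Z}=\Sigma$. Define
\[G:=\{g:\ f_{\ex Z}\circ g=f_{\ex Z}\}.\]
For $g\in G$, the monomial maps $b\circ\alpha$ and $b$ agree on $\ex F_0$, hence
everywhere. So $G$ acts on $\hat{\ex C}\to\ex F$ and preserves $b$.

\step{Effectivity.}
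Suppose $(\alpha,1)\in G$, and take the points $x_v$ of~\eqref{embed} in
$\ex K$. Then $\alpha$ fixes each $q_e$, and it fixes the exploded coordinates
of each monomial map $s\mapsto f_{\ex Z}(s,x_v)$ on $\ex F_0$. The tropical parts
of these monomials are the coordinates in~\eqref{embed}, which together with the
constants generate all integral-affine functions on $P$. Monomials with equal
tropical parts differ by a constant factor, so $\alpha$ fixes every monomial and
is the identity. Thus $G$ embeds in $\Gamma$. This proves~(3), and shows that
$G$ is finite.

\step{The family.}
Lemma~\ref{extend} extends $f_{\ex Z}$ to a $G$-invariant map $\hat f$ covering
$b$. By Lemma~\ref{open}, $\hat f$ has universal tropical structure over a
neighbourhood of $\ex F_0$. Restrict it to the intersection of the
$G$-translates of this neighbourhood. Let $\iota_0:f\to\hat f$ be the inclusion
of the fibre over $s_0$.

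\step{Maps of $f$ into the family.}
Let $\iota:f\to\hat f$ be any map, onto the fibre over $s$ say. The extension it
induces is universal, so its classifying map $\kappa:\cP(s)\to P$ is an
isomorphism. The face $\cP(s)$ therefore has dimension $m$, so it is $P$ and
$s\in\ex F_0$. This proves~(2).

Since $f_{\ex Z}$ has smooth part $\totl f$, the smooth part $\gamma$ of $\iota$
belongs to $\Gamma$. By Lemma~\ref{rigid}, $q(s)=\gamma q(s_0)$, and $\iota$ is
given by $\gamma$ on the fibre. The extension induced by $\iota$ has length
$\ell_{\gamma e}$ at $e$ and position $a_{\gamma x}$ at $x$. In other words,
$\ell_e\circ\kappa=\ell_{\gamma e}$ and $a_x\circ\kappa=a_{\gamma x}$. As
$\kappa(\totb s)=p_f$, there is a monomial automorphism $\alpha$ of $\et mP$ with
$\totb\alpha=\kappa^{-1}$ and $\alpha(s_0)=s$. It satisfies
\[\ell_{\gamma e}\circ\totb\alpha=\ell_e,\qquad
a_{\gamma x}\circ\totb\alpha=a_x .\]

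By the first identity, the monomial maps $q\circ\alpha$ and $\gamma\circ q$ have
the same tropical part. They agree at $s_0$, so they are equal. Hence
$g=(\alpha,\gamma)$ is one of our pairs, and $g\circ\iota_0=\iota$. In
particular $\hat f\circ g$ restricts to $f$ on $\ex C$. By the second identity
and~\eqref{normal}, its tropical part along $\Sigma$ is $\cP_uf$. So
$\hat f\circ g$ restricts to $f_{\ex Z}$ by (A), and $g\in G$. This proves
transitivity.

Finally, if $g\in G$ fixes $\iota_0$, then it acts trivially on $\Sigma$, so
$g=1$ by~(3). This completes the proof of~(1).
\end{proof}

\end{document}
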